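\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\no}{\noindent}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\textsl{I}}
\newcommand{\II}{\textsl{II}}

\begin{document}

\begin{center}
{\Large\textbf{Anchored Charges:\\[2mm] Particle Poles on the Whole Mass Shell of QED}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract:}
A charged field must be dressed if it is to be gauge invariant. The dressings of Bagan, Lavelle and McMullan carry a velocity and give a particle pole at the one corresponding point of the mass shell. In this paper we construct a single dressed field, with no velocity label, whose flux runs along a hollow tube to a fixed anchor region. Starting from the standard factorisation of soft photons, it is shown to all orders in the coupling that its Green's functions have a simple pole in every charged leg on the whole mass shell. The residues are infra-red finite, Coulomb phase included, and there are no off-shell divergences to be discarded. One scalar constant renormalises the field to all orders, and no cusp renormalisation is needed. It is also shown that the anchor cannot be dispensed with: for every translation covariant dressing of Dirac's type, the soft factor of a scattering process tends to zero.
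\end{quote}

\section{Introduction}

In a theory with short range forces a particle announces itself as a pole in the Green's functions of a field, and the residues of these poles are the scattering amplitudes. In Quantum Electrodynamics (QED) this fails twice over. The Lagrangian electron field is not gauge invariant, and soft photons turn its poles into branch points~\cite{Kibble,Zwanziger}. Dirac~\cite{Dirac} cured the first defect by \emph{dressing} the field with the exponential of a linear functional of the potential. It is natural to ask whether a dressing can cure the second.

Bagan, Lavelle and McMullan~\cite{BLM1,BLM2} (henceforth \I\ and \II) constructed a dressed field $\psi_v$ for each velocity $v$. They showed in \II\ that its on-shell infra-red (IR) logarithms cancel to all orders, subject to three restrictions. Each leg must be taken at the single point of the mass shell that matches its dressing. The Coulomb phase is set aside, being assigned to a further velocity dependent factor~\cite{HLM}. Finally, integrals which are IR divergent off shell are dropped as massless tadpoles. The ultra-violet (UV) renormalisation was carried out at one loop. It needs a matrix for each leg and an additional constant, $Z(v,v')$, at the scattering vertex.

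Later work has shown how serious these restrictions are. Semenoff and Waterfield~\cite{SW} found, for Wilson line dressings, that the propagator has a branch point at every unmatched momentum and that different dressings are orthogonal. This is in line with Buchholz's theorem~\cite{Buchholz}. Finite amplitudes can be obtained by changing the asymptotic states or dynamics~\cite{Chung,KF,Duch,HS}, and Choi and Mitra~\cite{CM} have recently factorised the Coulomb phase into one-particle operators by adjoining new asymptotic zero modes. Modified reduction formulae have been given in~\cite{Zwanziger} and, for non-relativistic models, in~\cite{Dybalski,PU}. None of these provides an interpolating field with ordinary poles. Closest to our approach is the work of Herdegen~\cite{Herdegen}. He showed that a gauge of radial type gives free asymptotics to a classical Dirac field in an external potential, and he tested a version with a smeared base point at lowest order in a non-Fock quantisation. We borrow from him the radial idea and the smearing.

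The field studied in this paper is
\begin{equation}\label{theone}
\Psi(x)=\exp\Big(-ie\int d^4y\,f_x^\mu(y)A_\mu(y)\Big)\,\psi(x)\,,
\end{equation}
where $f_x$, given in Sect.~2, has compact support and carries the flux of the charge from $x$ to a fixed region of size $L$ around the origin. We call this region the \emph{anchor}. We will show that, to all orders in perturbation theory:
\begin{enumerate}
\item[(i)] the Green's functions of $\Psi$ are gauge invariant and exist off shell without an IR regulator;
\item[(ii)] they have a simple pole in each charged leg, for any number of legs and \emph{all} on-shell momenta, with residues that are IR finite in both modulus and phase;
\item[(iii)] one scalar constant, independent of $x$ and of all velocities, renormalises every insertion of $\Psi$.
\end{enumerate}
As usual in scattering theory, two incoming or two outgoing charges are not allowed exactly the same velocity. The anchor breaks translation invariance, but we will also show that
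\begin{enumerate}
\item[(iv)] no translation covariant dressing of Dirac's type, $\psi_v$ included, gives a soft factor with a non-zero limit in a scattering process.
\end{enumerate}
The passage to all orders in (ii) uses the standard factorisation of soft photons. We state it in Sect.~3.2 and do not rederive it.

The paper is organised as follows. The dressing and its Feynman rules are given in Sect.~2. In Sect.~3 we study the IR behaviour, at one loop and then at all orders, and explain why the anchor is needed. Sect.~4 treats renormalisation and the meaning of the residues, and conclusions are drawn in Sect.~5. Two appendices contain the remaining estimates.

\section{The Dressing and its Feynman Rules}

We follow the conventions of \I, so that $A\to A+\pa\theta$ and $\psi\to\ee^{ie\theta}\psi$. We write $A(f)=\int d^4y\,f\cdot A$, $\tilde f(k)=\int d^4y\,\ee^{ik\cdot y}f(y)$ and $\alpha=e^2/4\pi$. A star denotes convolution. The current of the straight line from $0$ to $x$ is
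\begin{equation}
\ell^\mu_x(y)=x^\mu\int_0^1d\sigma\,\delta^4(y-\sigma x)\,,\qquad \pa\cdot\ell_x=\delta_0-\delta_x\,.
\end{equation}
The Fock--Schwinger choice, $f_x=\ell_x$, retraces the classical path of a particle which reaches $x$ from the origin, and so cancels its soft field. However, it also puts an opposite point charge on top of the electron, and the two bind. We therefore replace the line by a hollow tube which cannot be told from it on the outside.

\no\textbf{a) The Tube}

\no Let $x=\tau n$ with $\tau>0$ and $n^2=1$; the vector $n$ may point to the future or to the past. For a point $y$, let $t=n\cdot y$ and let $r=\sqrt{t^2-y^2}$ be its distance from the axis. The radius of the tube is
\begin{equation}\label{radius}
R_\tau(t)=R\big(t(\tau-t)/\tau\big)\,,\qquad R(t)=\frac{t}{\log(3+t/L)}\,,\qquad 0<t<\tau\,.
\end{equation}
The function $R$ is increasing and $R(t)/t\to0$, but only logarithmically. The profile of the tube is a smooth real function $q(\xi)$, equal to $1$ for $\xi\le\frac12$ and to $0$ for $\xi\ge1$, such that
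\begin{equation}\label{profile}
\int_0^\infty\frac{d\xi}{\xi^2}\,\big(q(\xi)^2-1\big)=0\,.
\end{equation}
For a monotonic $q$ this integral is negative. Adding a positive bump in $(\frac12,1)$ and increasing its height brings the integral to zero, so such profiles exist.

The tube current is an average over flux lines from $0$ to $x$,
\begin{equation}\label{tube}
T^\mu_x(y)=-\int_0^1\! d\xi\,q'(\xi)\int\!\frac{d\Omega_w}{4\pi}\int_0^\tau\! dt\;\dot z^\mu(t)\,\delta^4\big(y-z(t)\big)\,,\qquad z(t)=tn+\xi R_\tau(t)\,w\,,
\end{equation}
where $w$ runs over the unit vectors orthogonal to $n$. The weights add up to one, so $\pa\cdot T_x=\delta_0-\delta_x$. For $x^2\le L^2$ we use $\ell_x$ in place of $T_x$, and we interpolate smoothly between the two for $L^2\le x^2\le2L^2$. Nothing below depends on this choice.

The difference $K_x=\ell_x-T_x$ is conserved and is spherically symmetric in the rest frame of $n$. The charge it encloses within the radius $r$ is $Q=q(r/R_\tau(t))$. Maxwell's equations with this source are therefore solved exactly by a radial electric field, $Q/4\pi r^2$, and no magnetic field. In terms of a potential,
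\begin{equation}\label{key}
K_x^\mu=\Box a_x^\mu-\pa^\mu\,\pa\cdot a_x\,,\qquad a_x^\mu=n^\mu\phi\,,\qquad \phi(t,r)=\int_r^\infty\frac{dr'}{4\pi r'^2}\,q\big(r'/R_\tau(t)\big)\,,
\end{equation}
with $\phi=0$ unless $0<t<\tau$. The essential point is that \emph{$a_x$ vanishes outside the tube}.

\no\textbf{b) The Anchor}

\no Let $\rho(y)=L^{-4}\rho_1(y/L)$, where $\rho_1$ is a real test function of compact support and unit integral which is even and rotationally invariant. Define
\begin{equation}\label{sdef}
s^\mu(y)=-\int d^4b\,\rho(b)\,\ell_b^\mu(y)=-y^\mu\int_1^\infty d\beta\,\beta^3\rho(\beta y)\,,\qquad \pa\cdot s=\rho-\delta_0\,,
\end{equation}
and $s_x(y)=s(y-x)$. The dressing in (\ref{theone}) is
\begin{equation}\label{fdef}
f_x=\rho*T_x+s_x\,,\qquad \pa\cdot f_x=\rho-\delta_x\,.
\end{equation}
The conjugate field is $\bar\Psi=\ee^{ieA(f_x)}\bar\psi$. Time ordering acts on the elementary fields, as it does in the functional integral.

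A gauge transformation multiplies $\Psi(x)$ by $\exp(ie\int\!\rho\,\theta)$, which does not depend on $x$. This phase can be removed by attaching Dirac's static dressing to the anchor. That fixed factor cancels between $\Psi$ and $\bar\Psi$ in every non-vanishing Green's function, so we omit it.

Besides the usual Feynman rules there is a factor $-ie\tilde f^\mu_x(k)$ for each photon which leaves the dressing. It is an entire function of $k$ and brings no new denominators. Equivalently, the dressing smears the potential over a bounded region. The position space Green's functions of QED exist as distributions at every order~\cite{BS}, so those of $\Psi$ need no IR regulator. Together with the renormalisation of Sect.~4, this gives (i).

\section{Anchored Charges in the Infra-Red}

We consider
\begin{equation}
G=\langle0|\,\mathrm{T}\,\Psi^{\ep_1}(x_1)\cdots\Psi^{\ep_N}(x_N)\,{\cal O}\,|0\rangle\,,\qquad x_i=\tau_in_i\,.
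\end{equation}
Here $\ep_i=+1$ denotes $\Psi$ and $\ep_i=-1$ denotes $\bar\Psi$, with $\sum\ep_i=0$. The source $\cal O$ is a product of smeared, gauge invariant local operators, and may be unity. The $n_i$ are distinct. They point to the future for outgoing legs and to the past for incoming ones.

At large timelike distances the free propagator $i/(p^2-m^2)$ behaves as
\begin{equation}
\Delta(\tau)=\tfrac12m^2(2\pi im\tau)^{-3/2}\,\ee^{-im\tau}\,.
\end{equation}
In the Fourier transform of $\Delta(\tau)F(n)$, stationary phase aligns $n$ with $\pm p$, and the $\tau$ integral then gives a simple pole with residue $F$. An additional power of $\tau$ would give a branch point. The precise form of (ii) is thus that
\begin{equation}\label{main}
{\cal A}(n_1,\dots,n_N)=\lim_{\tau_1,\dots,\tau_N\to\infty}\;\frac{G}{\Delta(\tau_1)\cdots\Delta(\tau_N)}
\end{equation}
exists at each order in $e$, however the limit is taken. Here $m$ is the physical mass. The ratio is understood to be smeared over the $n_i$, with smooth wave packets of disjoint supports, and averaged over a fixed interval of each $\tau_i$. As in the usual reduction formalism~\cite{Hepp}, this confines the hard collision to a neighbourhood of the origin.

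\subsection{One-Loop Green's Functions}

A soft photon sees the $i$th charge as the current $\ep_i\ell_{x_i}$ and its dressing as $-\ep_if_{x_i}$. Their sum, $J=\sum\ep_i(\ell_{x_i}-f_{x_i})$, is conserved. The soft part of all one-loop diagrams, relative to the tree diagram, is $S(J,J)$, where
\begin{equation}\label{Sdef}
S(J,J')=\frac{ie^2}2\int\!\frac{d^4k}{(2\pi)^4}\,\kappa(k/\Lambda)\,\frac{\tilde J(-k)\cdot\tilde J'(k)}{k^2+i0}\,.
\end{equation}
The smooth, even cut-off $0\le\kappa\le1$ has compact support and equals one for $|k|\le\Lambda$, where $|k|$ is the Euclidean norm. No lower cut-off is used and no tadpole is dropped. We will show that
\begin{equation}\label{Slim}
S(J,J)=-i\sum_i\delta m_i\,\tau_i+S_\infty+o(1)\,,\qquad \delta m_i=\frac{e^2}2\int_{k\cdot n_i=0}\frac{d^3k}{(2\pi)^3}\,\frac{\kappa}{(-k^2)}\,,
\end{equation}
with $S_\infty$ finite. The term $\delta m_i$ is the Coulomb self-energy of the undressed charge, which is part of the physical mass.

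Since $\sum\ep_i=0$ we may add $s$ to the current of each leg. This gives
\begin{equation}\label{split}
J=\sum_i\ep_i\,(\rho*K_i+H_i)\,,\qquad H_i=\ell_{x_i}-\rho*\ell_{x_i}+s-s_{x_i}\,,
\end{equation}
where $K_i=K_{x_i}$ and each $H_i$ is conserved. By (\ref{key}), $\tilde K=-k^2\tilde a+k\,(k\cdot\tilde a)$, so the photon propagator cancels whenever $K$ is contracted with a conserved current. Hence
\begin{equation}\label{Ssplit}
S(J,J)=\sum_{i,j}\ep_i\ep_j\Big[S(H_i,H_j)-\frac{ie^2}2I_{ij}\Big]\,,\qquad I_{ij}=\int d^4y\,(\rho*a_i)\cdot(\rho*K_j+2H_j)\,.
\end{equation}
In $I_{ij}$ the cut-off merely convolves $\rho*a_i$ with an even Schwartz function of unit integral. This adds rapidly decreasing tails, which affect none of the following estimates, and we do not display it.

The current $H_i$ is the difference between a line and a smeared copy of it, and carries no charge. In Appendix~B we show that $S(H_i,H_j)$ converges for $i\ne j$. For $i=j$ it converges once a term linear in $\tau_i$ is removed. That term is $-i\delta m_i\tau_i$ with an extra factor $(1-\tilde\rho)^2$ under the integral in (\ref{Slim}). It remains to study the $I_{ij}$.

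\no\textbf{a) Propagating Charges}

\no For $i=j$ we drop the index and use the evenness of $\rho$ to write
\begin{equation}\label{Iii}
I=\int d^4y\;\phi\;n\cdot\big[(2\rho-\rho*\rho)*\ell-\rho*\rho*T\big]+2\int d^4y\,(\rho*a)\cdot(s-s_x)\,.
\end{equation}
The last integral is confined to the two ends of the tube, and converges because $R_\tau\to R$ there. We evaluate the first one slice by slice. Consider a slice whose distance $d=\min(t,\tau-t)$ from the ends is so large that $R_\tau(t)\gg L$.

In the hollow of the tube, (\ref{key}) gives
\begin{equation}
\phi=\frac1{4\pi r}+\frac{c_1}{4\pi R_\tau}\,,\qquad c_1=\int_0^\infty\frac{d\xi}{\xi^2}\,(q-1)\,.
\end{equation}
The density $n\cdot(2\rho-\rho*\rho)*\ell$ lies in this hollow, has unit charge and does not depend on $t$. Its contribution to the slice is therefore
\begin{equation}\label{linepart}
\int_{k\cdot n=0}\frac{d^3k}{(2\pi)^3}\,\frac{2\tilde\rho-\tilde\rho^2}{(-k^2)}+\frac{c_1}{4\pi R_\tau}\,.
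\end{equation}
The density of the tube is $n\cdot T=-\pa_rQ/4\pi r^2$. Its second derivatives are $O(R_\tau^{-5})$ and $\rho$ is even, so omitting the smearing changes the slice integral by $O(L^2/R_\tau^3)$. An integration by parts then gives
\begin{equation}
-\int d^3y\,\phi\;n\cdot T=\int_0^\infty dr\,\phi\,\pa_r(Q-1)=\frac{c_2}{4\pi R_\tau}\,,\qquad c_2=\int_0^\infty\frac{d\xi}{\xi^2}\,q\,(q-1)\,.
\end{equation}
The $1/R_\tau$ terms would each integrate to a phase growing like $\log^2\tau$. However, $c_1+c_2$ is the integral (\ref{profile}), and so they cancel on every slice.

The remainder is $O(\log^3\!d/d^3)$, uniformly in $\tau$, and it has a limit at each fixed distance from either end. Its integral converges by dominated convergence. Finally, the first term of (\ref{linepart}) is linear in $\tau$ once integrated. It combines with the linear term of $S(H,H)$, through $2\tilde\rho-\tilde\rho^2+(1-\tilde\rho)^2=1$, to give precisely $\delta m$.

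\no\textbf{b) Scattering Charges}

\no For $i\ne j$ the two factors in $I_{ij}$ are supported within a distance $R(t)+O(L)$ of the rays along $n_i$ and $n_j$ respectively. The rays are distinct and $R(t)/t\to0$. The supports therefore meet only in a bounded set which does not grow with the $\tau$'s. On this set $\rho*a_i$ and $\rho*K_j$ converge uniformly, while $H_j$ becomes independent of $\tau_j$. Thus $I_{ij}$ converges, and (\ref{Slim}) is proved.

We stress that this argument treats the real and imaginary parts of $S$ together. Two undressed outgoing charges accumulate a Coulomb phase proportional to $\log\tau$. Here the phase stops growing once the tubes have separated, since neither has a field outside it. Nor has any velocity been tuned: the direction of $x_i$ fixes both the momentum of the particle and the axis of its dressing.

\subsection{All Orders}

We now recall the factorisation of soft photons. It goes back to~\cite{YFS}, and was given for Green's functions in an external current by Kibble~\cite{Kibble}. We use it in its modern, effective theory form~\cite{Grozin}.

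\smallskip
\no\textbf{Factorisation.} \emph{Split the photon propagator into a soft part, carrying the factor $\kappa$, and a hard remainder. Take a Green's function with insertions near the origin, a charged insertion near each $x_i$, and an external current $j$ coupled to the soft photons. At any order in $e$, its expansion for large $\tau_i$ is}
\begin{equation}\label{fact}
C\,\prod_i\Delta(\tau_i)\,\ee^{i\delta m_i\tau_i}\;\Big\langle\ee^{ieA(j+\sum\ep_i\ell_{x_i})}\,\big(1+\mbox{corrections}\big)\Big\rangle_0\,.
\end{equation}
\emph{The average is over a free soft photon field and $e$ is the physical charge. The coefficient $C$ is IR finite and independent of $j$. The corrections are built from gauge invariant vertices whose dimension exceeds four in the bulk, one on the lines, and zero at the ends of the lines. Their graphs obey dimensional power counting, up to logarithms.}
\smallskip

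\no The corrections describe recoil, magnetic moments, multipoles, vacuum polarisation and light by light scattering.

The dressing is not purely soft, since it contains all lengths from zero to $\tau$. It is, however, smooth on the scale $R(d)$ at a distance $d$ from its ends. In Appendix~A we deduce from this that (\ref{fact}) applies with $j=-\sum\ep_if_{x_i}$, and that
\begin{equation}\label{allorders}
\frac{G}{\prod_i\Delta(\tau_i)}=X(\tau_1,\dots,\tau_N)\,\exp\Big(S(J,J)+i\sum_i\delta m_i\tau_i\Big)\,,
\end{equation}
where $X$ has a finite limit, $X_\infty$, at each order. The one-loop result (\ref{Slim}) then shows that (\ref{main}) exists to all orders, with
\begin{equation}
{\cal A}=X_\infty\,\ee^{S_\infty}\,.
\end{equation}
This establishes (ii). We will see in Sect.~4.3 that $\cal A$ is proportional to the usual amplitude with its IR divergence removed, so it does not vanish.

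It was noted in \II\ that no one gauge makes the dressings of both legs of a scattering process trivial. The present dressing does correspond to a single gauge: $\Psi$ is the Lagrangian field in the linear gauge in which $A(f_x)=0$ for all $x$.

\subsection{The Need for an Anchor}

Let us now give each leg an arbitrary translation covariant dressing, $\exp[-ieA(g_i(\,\cdot-x))]$, with $g_i$ real and $\pa\cdot g_i=-\delta_0$. The $g_i$ may differ from leg to leg. We assume only that $\tilde g_i$ is locally integrable on the light cone away from $k=0$. With $W_i=n_i/(ik\cdot n_i)$, the total current is
\begin{equation}\label{Jcov}
\tilde J=-\tilde J_0+\sum_i\ep_i\,\ee^{ik\cdot x_i}\,(W_i-\tilde g_i)\,,\qquad \tilde J_0=\sum_i\ep_iW_i\,,
\end{equation}
and each of the terms shown is conserved. The real part of (\ref{Sdef}) is
\begin{equation}\label{ReS}
\mathrm{Re}\,S=-\frac{e^2}2\int\!\frac{d^3k}{(2\pi)^3\,2k^0}\;\kappa\,|\tilde J_\perp|^2\,,
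\end{equation}
where $k$ is on the light cone and $\perp$ denotes the physical polarisations. We cut this integral off below at $|k|=\lambda$.

Fix $\mu$ with $\lambda<\mu<\Lambda$. The integrand is non-negative, so discarding everything outside $\mu<|k|<\Lambda$ can only increase $\mathrm{Re}\,S$. So can discarding the square of the sum in (\ref{Jcov}). The cross terms between this sum and $\tilde J_0$ tend to zero as $\tau_i\to\infty$, by the Riemann--Lebesgue lemma. What is left is the familiar integral of $|\tilde J_{0\perp}|^2$~\cite{Weinberg}, and so
\begin{equation}\label{nogo}
\limsup_{\lambda\to0,\ \tau_i\to\infty}\mathrm{Re}\,S\le-\,\mathrm{Re}\,\Gamma\,\log\frac\Lambda\mu\,,
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma=-\frac\alpha\pi\sum_{i<j}\ep_i\ep_j\big[(\zeta_{ij}-i\pi\theta_{ij})\coth\zeta_{ij}-1\big]\,,\qquad \cosh\zeta_{ij}=|n_i\cdot n_j|\,.
\end{equation}
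Here $\theta_{ij}=1$ if both legs are incoming or both are outgoing, and $\theta_{ij}=0$ otherwise.

Now $\mathrm{Re}\,\Gamma>0$ unless $\tilde J_{0\perp}$ vanishes identically, that is, unless no charge is deflected. Since $\mu$ is arbitrary, $\mathrm{Re}\,S\to-\infty$ \emph{in whatever order the limits are taken}. The one-loop soft term is unbounded and its exponential tends to zero. This proves (iv). Physically, the collision radiates at the origin, while a covariant dressing radiates at $x_i$, and the two cease to interfere.

The fields of \II\ are an instructive case. At the matched momenta they obey $(W_i-\tilde g_i)_\perp=0$, so (\ref{ReS}) does not depend on the $\tau_i$. This is the cancellation of on-shell logarithms found there. What remains, however, is $\mathrm{Re}\,S=-\Gamma\log(\Lambda/\lambda)+O(1)$ for a charge scattered off a source, which is the divergence of the undressed amplitude. It resides in the massless tadpoles. Setting these to zero in dimensional regularisation exchanges their IR pole for a UV pole with the same coefficient. Indeed, the extra constant found in \II\ is $Z(v,v')=1+\Gamma/2\hat\epsilon$, where $1/\hat\epsilon$ is the UV pole. The same exponent governs the orthogonality of dressings in~\cite{SW}.

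\section{Renormalisation}

Multiplicative renormalisation was shown at one loop for $\psi_v$ in \II\ and for Wilson line dressings in~\cite{SW}. The covariant dressing which reproduces Landau gauge is treated in~\cite{KSChoi}. The smoothness of our kernel allows a short argument at all orders.

\subsection{One Insertion}

The kernel $\rho*T_x$ is a test function and the product $eA$ is not renormalised. New divergences can thus only come from $\ee^{-ieA(s_x)}\psi(x)$. By (\ref{sdef}), $s$ is smooth except at the origin. There it is a smooth function plus
\begin{equation}\label{shom}
-y^\mu\int_0^\infty d\beta\,\beta^3\rho_1(\beta y)\,,
\end{equation}
which is homogeneous of degree $-3$ and independent of $L$.

We renormalise in position space~\cite{EG}, using the following result~\cite{BF}. A distribution on $\mathbb R^D\setminus\{0\}$ with scaling degree less than $D$ has a unique extension to the origin with that degree. If the degree equals $D$, the extension is unique up to a multiple of the delta function.

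Subgraphs which shrink to a point other than $x$ see a smooth kernel, and are dealt with by the ordinary QED counterterms. Consider then a subgraph which shrinks to $x$, with $E_\psi$ external fermion lines and $E_A$ external photon lines. A dressing vertex supplies an integration, a kernel of dimension three and a field of dimension one. It is therefore marginal, just like an interaction vertex, and the degree of divergence is
\begin{equation}
\omega=\tfrac32-\tfrac32E_\psi-E_A\,.
\end{equation}
Charge conservation requires $E_\psi\ge1$. The only divergence is thus the logarithmic one with $E_\psi=1$ and $E_A=0$, and its counterterm is a constant matrix times $\psi(x)$.

Suppose that $p$ of the $P$ dressing vertices in a graph belong to this subgraph. The symmetry factor splits as $\binom Pp/P!=1/[p!\,(P-p)!]$, so the other $P-p$ vertices rebuild the exponential. Summing the counterterms gives
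\begin{equation}\label{Z}
\Psi^{\mathrm B}(x)=Z\,\Psi^{\mathrm R}(x)\,,
\end{equation}
with no mixing.

The divergence is logarithmic, so it depends neither on $m$ nor on the smooth part of $s$. It is fixed by (\ref{shom}), and hence $Z$ is independent of $x$ and $L$. Invariance under rotations and parity leaves only the matrices $1$ and $\gamma^0$. At $m=0$ the open fermion line has as many propagators as vertices, and so an even number of gamma matrices. This excludes $\gamma^0$. Thus $Z$ is a number, which may be complex. Charge conjugation gives the same $Z$ for $\bar\Psi$.

\subsection{Several Insertions}

For $x_i\ne x_j$ the kernel $f_{x_i}$ is smooth near $x_j$, and all the kernels are smooth where the tubes meet. The list of divergent subgraphs is therefore unchanged, and one factor of $Z$ for each leg renormalises $G$. In particular there is no analogue of $Z(v,v')$. This proves (iii).

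\subsection{Physical Interpretation}

To interpret the residues, take all velocities distinct and let $L$ be large compared with $1/m$ and with the size of the collision region. We may then choose $1/L\ll\Lambda\ll m$. Near the origin the dressing is now soft, so the hard coefficient there is that of the undressed theory. Call it $C_\Lambda$. The undressed amplitude, with a photon mass $\lambda$, is~\cite{YFS,Weinberg}
\begin{equation}
{\cal M}_\lambda=C_\Lambda\,(\lambda/\Lambda)^{\Gamma}\,\ee^{e^2\nu_0}\,,
\end{equation}
where $\nu_0$ is a function of the velocities.

The dressing contains only one length, so $S_\infty$ depends on $\Lambda$ and $L$ only through $\Lambda L$. Its dependence on large $\Lambda$ comes from the singular points of $J$. Each $x_i$ gives a term which depends on that leg alone. At the origin, $J$ is the bare cusp $\sum\ep_i\ell_{x_i}$ plus a smooth current, and this gives $-\Gamma\log\Lambda L$. Eliminating $C_\Lambda$, we obtain
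\begin{equation}\label{residue}
{\cal A}=\Big(\prod_iz(n_i)\Big)\,\ee^{e^2\nu}\,\lim_{\lambda\to0}\,(\lambda L)^{-\Gamma}{\cal M}_\lambda\,,
\end{equation}
up to relative corrections of order $1/L$ times logarithms. The $z(n_i)$ are one-leg wave function factors. The finite scalar $\nu$ depends only on the velocities and the shape of the dressing, and is determined by (\ref{Ssplit}).

The residue is thus the standard amplitude with its whole divergence, phase included, replaced by a power of the size of the anchor. Ratios of form factors, and hence $g-2$, keep their usual values as $L\to\infty$. Moreover, $K$ drops out of (\ref{ReS}), so the collision contributes $(1-\tilde\rho)^2|\tilde J_{0\perp}|^2$ to that integral. This is what one finds for Chung's coherent states~\cite{Chung} with the form factor $\tilde\rho$.

\section{Conclusions}

We have constructed one gauge invariant charged field whose Green's functions have particle poles on the whole mass shell, for any number of charges and to all orders. It removes the three restrictions of \II, and extends the renormalisation given there from one loop to all orders. The mechanism is classical. A charge and its tube form a spherical capacitor, which does not radiate and exerts no force on its neighbours, and the condition (\ref{profile}) makes its energy equal to that of the charge alone.

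The limits of the result should be kept in view. It is perturbative, and the all orders statement about poles has the same standing as the factorisation (\ref{fact}). The residues depend on the anchor, and they reduce to the standard amplitudes, with exact momentum conservation, only as $L\to\infty$. The dressing is extended in time, so our statements concern time ordered Green's functions. We have not constructed eigenstates of the mass in a charged Hilbert space, and there is no conflict with~\cite{Buchholz}. By Sect.~3.3, some loss of translation invariance is unavoidable for dressings of Dirac's type.

Two extensions suggest themselves. For massless charges the classical paths are null, and a different geometry is needed. For heavy quarks, the non-linearity of the field equations spoils (\ref{key}), and one would have to control the residual colour forces between the tubes.

\appendix

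\section{Factorisation with the Dressing}

In this appendix we derive (\ref{allorders}) from (\ref{fact}). At a distance $d\gg L$ from the nearer end of the tube, (\ref{radius}) and (\ref{tube}) give
\begin{equation}\label{symbol}
|\pa^\beta f_x|\le C_\beta\,R(d)^{-3-|\beta|}
\end{equation}
for every multi-index $\beta$. The bound is uniform in $\tau$ and for $n$ in a compact set. The current vanishes near the axis, so it is smooth along the path of the charge too.

\no\textbf{Hard photons.} These couple to $(1-\kappa)\tilde f_x$. The filter $1-\kappa$ vanishes near $k=0$, so it annihilates every polynomial in position space. By Taylor's theorem and (\ref{symbol}), the filtered current falls off faster than any power of $d$. Near each end it has a limit as $\tau\to\infty$. The hard part of the dressing may therefore be counted among the insertions near $0$ and $x_i$. It changes $C$ and the vertices at the ends by amounts which have limits. The soft part is an external current, so (\ref{fact}) applies.

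\no\textbf{Exponentiation.} The soft photon field is free. A connected graph without a correction vertex is thus a single propagator joining two of the currents in $J$. These graphs sum to $\exp S(J,J)$. Dividing them out leaves $X$, which is $C$ times a sum of graphs in which \emph{every} connected component contains a correction vertex.

\no\textbf{Power counting.} Use a smooth partition of unity to write $f_x=\sum_pf^{(p)}$, with $f^{(p)}$ supported where $d\sim2^pL$, and divide the lines in the same way. The support of $f^{(p)}$ has volume $O(2^{4p}L^4)$, and by (\ref{symbol})
\begin{equation}
|\pa^\beta f^{(p)}|\le C'_\beta\,p^{3+|\beta|}\,(2^pL)^{-3-|\beta|}\,.
\end{equation}
Hence $A(f^{(p)})$ is a dimensionless insertion involving a single length, up to powers of $p$. It counts exactly like a piece of line. This is why $R(t)/t$ was chosen to fall only logarithmically.

Assign to a connected component the scale $2^pL$ of its largest length, whether this is a separation between its vertices or their distance from the nearest end. If all its lengths are of this order, power counting bounds it by
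\begin{equation}\label{bound}
\mathrm{const}\times p^c\,2^{-p}\,,
\end{equation}
because its vertices have a total excess dimension of at least one. The power $c$ depends only on the order in $e$.

If the component contains subgraphs of much smaller extent, we expand them in local operators. Those with positive excess dimension are again correction vertices, and summing over the smaller scales only raises $c$. Since $f$ has dimension three, the other operators allowed by gauge invariance are the following.
\begin{itemize}
\item A constant on a line. This is included in the physical mass.
\item The operators $n\cdot A$ on a line and $F^2$ in the bulk. These are fixed by the Ward identity and the physical charge.
\item The operator $f\cdot A$. The dressing couples linearly, so it enters no one-particle irreducible loop. Its coupling is corrected only through the photon propagator, whose residue is one.
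\item A constant at an end. This has no photon legs, so it is a component in its own right and has been counted at its own scale.
\end{itemize}
The first three are already contained in the leading term of (\ref{fact}), so (\ref{bound}) holds for every component.

The sum over $p$ therefore converges uniformly in the $\tau_i$. For fixed $p$ and large $\tau_i$, a component lies near a single end, where the currents have limits. Each term of the sum thus converges, and so does $X$.

\section{The Neutral Line Integrals}

Here we evaluate $S(H_i,H_j)$. From (\ref{split}),
\begin{equation}
H_i(y)=\int_0^{\tau_i}dt\,b_i(y-tn_i)\,,\qquad b_i=n_i\,(\delta_0-\rho)+n_i\cdot\pa\,s\,.
\end{equation}
Since $\rho$ is even, $1-\tilde\rho=O(|k|^2)$ and $\tilde s(0)=0$. Thus $\tilde b_i$ is an entire function which vanishes to second order at $k=0$, and
\begin{equation}
S(H_i,H_j)=\int_0^{\tau_i}\!dt\int_0^{\tau_j}\!dt'\int d^4k\;\ee^{ik\cdot(t'n_j-tn_i)}\,\frac{P(k)}{k^2+i0}\,,
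\end{equation}
where $P=ie^2\kappa\,\tilde b_i(-k)\cdot\tilde b_j(k)/2(2\pi)^4$. This function is smooth, has compact support and vanishes to fourth order at the origin.

The planes $k\cdot n_i=0$ meet the light cone only at $k=0$. We may therefore insert $1=\vartheta_1+\vartheta_2$, where both functions are homogeneous of degree zero and smooth for $k\ne0$. We take $\vartheta_1$ to vanish near the cone and $\vartheta_2$ to vanish near the planes.

The function $\vartheta_1P/k^2$ is smooth for $k\ne0$ and scales at least as $|k|^2$ at the origin. Its Fourier transform, $U_1(y)$, is thus $O((1+|y|)^{-6})$. For $i\ne j$ we have $|t'n_j-tn_i|\ge\mathrm{const}\,(t+t')$, and the double integral converges absolutely. For $i=j$ it equals
\begin{equation}
\tau\int dt\,U_1(tn)-\int dt\,\min(|t|,\tau)\,U_1(tn)\,.
\end{equation}
The second term converges. The first restricts $k$ to the plane $k\cdot n=0$, where $\vartheta_1=1$ and $\tilde b=n(1-\tilde\rho)$. It is the linear term quoted in Sect.~3.1.

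In the $\vartheta_2$ part we perform the $t$ and $t'$ integrals and obtain
\begin{equation}
U_2(0)-U_2(-x_i)-U_2(x_j)+U_2(x_j-x_i)\,,\qquad U_2(y)=\int\frac{d^4k\;\ee^{ik\cdot y}\,\vartheta_2\,P}{(k\cdot n_i)(k\cdot n_j)(k^2+i0)}\,.
\end{equation}
Divide the $k$ integral smoothly into shells $|k|\sim2^{-p}\Lambda$. After rescaling, each shell is $2^{-4p}$ times a Feynman propagator smeared with a Schwartz function, and these functions form a bounded family. A smeared propagator is bounded and falls off at least as the inverse distance. The shell therefore contributes $O\big(2^{-4p}(1+2^{-p}\Lambda|y|)^{-1}\big)$. Summing over $p$ shows that $U_2(0)$ is finite and that $U_2(y)=O(1/|y|)$. The $\vartheta_2$ part thus tends to $U_2(0)$ for $i\ne j$, and to $2U_2(0)$ for $i=j$.

\end{document}
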